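# Topological Interference Management on Random Topologies: A Converse for All Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Interference alignment can greatly outperform time division (TDMA) in a wireless network whose transmitters know only its topology. The known polynomial gains come from specially designed topologies. This paper asks what happens in a random topology, with constant channels and arbitrary codes of arbitrary length. In two broad regimes, TDMA is shown to be nearly optimal.

- In a $K$-user interference channel where each receiver is shielded from a random set of up to about $\sqrt K$ transmitters, the sum degrees of freedom (DoF) are $O(\log^4K)$.
- In a groupcast network with $K$ messages and at least $sK^s\log K$ destinations, each hearing a random half of the sources, the sum DoF are $O(sK^{1/(s+1)}+\log^3K)$.

Both results follow from a general outer bound that reduces nonlinear coding to an eigenvalue problem, with losses independent of the block length. For dense random unicast networks the bound is $O(\sqrt{K\log K})$, and the true order remains open.

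## 1 Introduction

Jafar [1] introduced topological interference management (TIM). Transmitters know which interference links are weak and which are significant, but do not know the gains. He proved that an associated index coding problem is an outer bound, and that the two problems are equivalent for linear schemes. He also exhibited topologies on which alignment improves on conventional access by a factor polynomial in $K$.

### 1.1 Typical Topologies

Whether such gains are common is a question about converses. Suppose each cross link is weak independently with probability $q$. Acyclic sets of messages then have size $O(q^{-1}\log K)$. The acyclic bound of [1, 2] therefore leaves room for a gain of order $qK/\log K$ over serving one user at a time.

Counting arguments exclude large gains for scalar linear schemes. They fail when the block length is unbounded, and they do not address nonlinear codes. The converse developed here covers both, by using the transmitters' ignorance of the interference strengths.

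### 1.2 Example

Take a projective plane over the field of order $2^m$. Its $K=4^m+2^m+1$ points are the sources and its lines are the destinations. Match each line with one of its points, whose message it desires. A destination hears every source except the other points of its line.

The incidence matrix has rank $3^m+1$ over $\mathbb{GF}(2)$ [3]. The associated index coding problem therefore has sum capacity greater than $K^{0.2}$. In contrast, Theorem 4.2 shows that the wireless network has only $O(\log^3K)$ DoF in total. So no bound obtained through index coding can prove that theorem.

### 1.3 Relationship to Prior Work

The published converses that I know for constant-channel TIM are also valid for index coding. This includes those that use non-Shannon inequalities [4]. Stronger bounds are known for time-varying channels [5, 6].

For random graphs, the order of the best *scalar linear* index code is known [7, 8]. A product argument [9] bounds the gain of linear codes over a fixed field by $O(\sqrt K)$ when $q=1/2$, and it extends to vector codes. For linear schemes, Theorem 4.2 is close to the rank bound for block design matrices in [10]. Wydaeghe [11] recently proved a dimension-free comparison between arbitrary inputs and subspaces, for specially designed networks with known gains.

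The proof adapts two existing ideas. One is Forster's normalization of a family of vectors [12], which here is applied to codebooks. The other is the scale-by-scale saturation of entropy under convolution, as in Hochman's work in fixed dimension [13].

## 2 Problem Statement

Logarithms are natural, $K\ge2$, and $C$ denotes an absolute constant.

**Messages.** There are $K$ sources with independent messages, and $D$ destinations. Destination $i$ desires message $w(i)$, and every message is desired by $D/K$ destinations. The case $D=K$ is *unicast*, and the general case is *groupcast*.

**Topology.** Let $S_i\subseteq[K]\setminus\{w(i)\}$ be the set of significant interferers at destination $i$. Put $H_i=[K]\setminus S_i$. Thus $H_i$ consists of the desired source and the weak interferers.

**Channel.** With unit-variance complex Gaussian noise and average input power $P$,
$$y_i(t)=\sum_l g_{il}\,x_l(t)+z_i(t).$$
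The gains are constant in time. Desired gains have magnitude at least one. Weak interferers are collectively below the noise floor. The strengths of significant interferers are unknown to the transmitters.

**Capacity and DoF.** As in [1], a rate tuple is achievable if one sequence of codes has vanishing error probability for every admissible choice of gains. If $C_\Sigma(P)$ is the sum capacity, put
$$\mathrm{DoF}_\Sigma=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\log P}.$$
TDMA achieves $1/K$ DoF per message. Hence $\mathrm{DoF}_\Sigma$ bounds the gain over TDMA in both sum and symmetric DoF.

The converse allows receivers to know all gains. It uses only real gains with
$$g_{i,w(i)}=1,\qquad P^{-1/2}\le |g_{il}|\le1\quad(l\in S_i),\qquad g_{il}=0\ \text{ otherwise}. \tag{1}$$
A significant interferer may thus lie anywhere between the noise floor and the desired signal. The proof uses this whole range.

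## 3 From Linear Schemes to an Eigenvalue Problem

Consider a linear scheme, and let $B_l$ be the projection onto the signal space of source $l$. Suppose these spaces cover every direction $k$ times, so that $\sum_lB_l=kI$. A direction is free of interference at destination $i$ only if all of its coverage comes from $H_i$. This suggests the following parameter.

**Definition.** Let $B_1,\dots,B_K$ be real symmetric $n\times n$ matrices with
$$0\preceq B_l\preceq I,\qquad \sum_lB_l\preceq kI. \tag{2}$$
Let $b_i$ be the number of eigenvalues of $\sum_{l\in H_i}B_l$ that exceed $3k/4$. Define
$$\nu(k)=\sup\frac1{Dn}\sum_{i=1}^Db_i,$$
where the supremum is over all $n$ and all families satisfying (2).

## 4 Results

The proofs appear in Appendix B.

### 4.1 An Outer Bound for Every Topology

Put
$$d=\lceil\log_4K\rceil,\qquad \Gamma=25d^2,\qquad T=\lceil8\log K\rceil,\qquad k_0=150\,T\Gamma=O(\log^3K).$$

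**Theorem 4.1.** *For every topology and every $k\ge k_0$,*
$$\mathrm{DoF}_\Sigma\le k+17+16K\nu(k).$$

The proof assigns a matrix $B_l$ to each codebook. It then shows that a group of interferers with random strengths removes a constant fraction of the room left for the desired signal, outside about $b_i$ directions. After $T$ groups, only a fraction $O(1/K)$ of that room remains.

### 4.2 Multiple Unicasts

**Theorem 4.2.** *Consider a unicast network in which any two distinct sources lie together in at most $\lambda$ of the sets $H_i$, where $\lambda\ge1$. Then*
$$\mathrm{DoF}_\Sigma\le C\lambda\log^3K.$$

**Theorem 4.3.** *Consider a unicast network in which each cross link is weak independently with probability $q\le1/2$. With probability at least $1-2/K$,*
$$\mathrm{DoF}_\Sigma\le C\min\Big\{(q^2K+\log K)\log^3K,\ \ \sqrt{qK\log K}+\log^3K\Big\}.$$
*In particular, for $q\le K^{-1/2}$, TDMA is optimal within a factor $O(\log^4K)$.*

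At $q=K^{-1/2}$, the acyclic bound allowed a gain of order $\sqrt K/\log K$.

### 4.3 Multiple Groupcasts

**Theorem 4.4.** *Let each cross link be weak independently with probability $1/2$. Let $s\ge1$ be an integer and suppose $D\ge sK^s\log K$. With probability at least $1-1/K$,*
$$\mathrm{DoF}_\Sigma\le C\big(sK^{1/(s+1)}+\log^3K\big).$$

Thus, whenever $D$ grows faster than every polynomial in $K$, almost every topology has symmetric DoF $K^{-1+o(1)}$. For each $\varepsilon>0$, polynomially many destinations already limit the gain over TDMA to $O(K^\varepsilon)$.

**Corollary 4.5.** *The bounds of Theorems 4.1–4.4 also hold for the sum rate of vector linear index codes over $\mathbb C$, of any block length.*

This follows from the linear equivalence in [1, Theorem 4.2].

## 5 Discussion

In the two regimes above, neither long symbol extensions nor nonlinear codes give a polynomial gain over TDMA. Three limitations remain.

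First, the dense unicast problem is not settled. At $q=1/2$, orthogonal access achieves sum DoF of order $\log K$, while Theorem 4.3 gives only $O(\sqrt{K\log K})$.

Second, the converse concerns wireless networks. It does not bound nonlinear index codes, and the example shows that Theorem 4.2 is false over $\mathbb{GF}(2)$.

Third, the proof needs the range of gains in (1). If significant gains are instead confined to a fixed interval independent of $P$, the bounds are established here only for linear schemes.

# Appendix

## A Notation and Standard Facts

The letter $G$, with or without decorations, denotes a standard Gaussian vector in $\mathbb R^n$. Such vectors are independent of everything else unless defined otherwise. Differential entropy is $h$, and $J$ is the Fisher information matrix. Put
$$M_X(\sigma)=\mathbb E\,\mathrm{Cov}(G\mid X+\sigma G),\qquad \Delta(V)=h(V+G)-h(V).$$
Then $0\preceq M_X(\sigma)\preceq I$, $\ M_X(\sigma)\preceq\sigma^{-2}\mathrm{Cov}(X)$, and $J(V+\sigma G)\preceq\sigma^{-2}I$.

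The I-MMSE identity [14] and de Bruijn's identity give
$$-\sigma\frac{d}{d\sigma}I(X;X+\sigma G)=\operatorname{tr}M_X(\sigma),\qquad h(V+aG)-h(V)=\int_0^a\sigma\operatorname{tr}J(V+\sigma G)\,d\sigma .$$
The first identity also holds conditionally. The real form of the gradient formula of [15] is
$$\nabla_AI(X;AX+\rho G)=\rho^{-2}A\,\mathbb E\,\mathrm{Cov}(X\mid AX+\rho G).$$

For independent $X,V,U$, the inequality $h(X+V)\le h(X+V+U)$ gives
$$I(X;X+V)\le I(X;X+V+U)+h(V+U)-h(V). \tag{3}$$

Three matrix inequalities will be used.

- **(M1)** [16] For independent symmetric $Y_l$, $\ \mathbb E\operatorname{tr}e^{-\sum Y_l}\le\operatorname{tr}\exp\sum_l\log\mathbb Ee^{-Y_l}$. If $0\preceq Y\preceq I$, then $\log\mathbb Ee^{-Y}\preceq-(1-e^{-1})\mathbb EY$.
- **(M2)** [16] Let $Y_1,\dots,Y_D$ be independent $r\times r$ matrices with $0\preceq Y_i\preceq rI$ and $\mathbb EY_i=I$. Then $\sum_iY_i\preceq8DI$ except with probability $re^{-9D/r}$.
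- **(M3)** [17] For independent uniform signs $\varepsilon_l$ and symmetric $B_l$, $\ \mathbb E\operatorname{tr}(\sum_l\varepsilon_lB_l)^{2s}\le(2s)^s\operatorname{tr}(\sum_lB_l^2)^s$.

## B Proofs

### B.1 Proof of Theorem 4.1

Fix a code of length $N$. Put $n=2N$ and $L=\frac12\log P$. After rescaling, the codewords are independent, finitely supported vectors $X_l\in\mathbb R^n$ with $\mathbb E|X_l|^2\le nP$, and the noise $Z$ is standard Gaussian.

Throughout, $P$ is sufficiently large in terms of $K$ and $k$. Constants in $O(\cdot)$ depend only on $K$ and $k$.

#### Step 1: Normalizing the codebooks

**Lemma B.1.** *There is an invertible matrix $A$ such that*
$$Q=AA^{\mathsf T},\qquad B_l=\frac1L\int_1^{e^L}M_{AX_l}(\rho)\,\frac{d\rho}{\rho}$$
*satisfy*
$$\sum_lB_l=k(I-Q),\qquad \operatorname{tr}Q^{-1}\le n(1+KP),\qquad I(X_l;AX_l+G)\le L\operatorname{tr}B_l+\frac n2. \tag{4}$$
*In particular, (2) holds.*

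*Proof.* Minimize over invertible $A$ the function
$$\frac1L\sum_l\int_1^{e^L}I(X_l;AX_l+\rho G)\frac{d\rho}\rho+k\Big(\tfrac12\operatorname{tr}AA^{\mathsf T}-\log|\det A|\Big).$$
The first term is continuous and nonnegative. The second tends to infinity when a singular value tends to $0$ or $\infty$. So a minimizer exists. Setting the gradient to zero and multiplying on the right by $A^{\mathsf T}$ gives the first claim. It follows that $Q\preceq I$.

Next, $B_l\preceq A\,\mathrm{Cov}(X_l)A^{\mathsf T}/(2L)$. The first claim then yields
$$A^{-1}A^{-\mathsf T}\preceq I+\frac1{2kL}\sum_l\mathrm{Cov}(X_l),$$
and taking traces gives the second claim.

Finally, the I-MMSE identity gives $I(X_l;AX_l+G)=L\operatorname{tr}B_l+I(X_l;AX_l+e^LG)$. The last term is at most $n/2$ by the power constraint. ∎

From now on, $b_i$ is defined from these matrices $B_l$.

#### Step 2: Combining interferers with random strengths

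Let $g_l=\pm e^{-u_l}$ be independent, with uniform signs and with $u_l$ uniform on $[0,3L]$.

**Lemma B.2.** *Let $\mathcal G\subseteq[K]$, and let $Z'\sim\mathcal N(0,R)$ be independent of the inputs. For fixed gains put $X=Z'+\sum_{l\in\mathcal G}g_lAX_l$. For $e^{-L}\le\sigma\le1$,*
$$\mathbb E_g\big[I-M_X(\sigma)\big]\preceq\Gamma(B+\Gamma I)^{-1},\qquad\text{where } B=\sigma^{-2}R+\sum_{l\in\mathcal G}B_l .$$

*Proof.* Let $\theta=X+\sigma G$. The plan is to construct a random vector $F$ such that, for every $v\in\mathbb R^n$,
$$\mathbb E[F\mid\theta,g]=0,\qquad \mathbb E[GF^{\mathsf T}]=B,\qquad \mathbb E(v\cdot F)^2\le v^{\mathsf T}(B^2+\Gamma B)v. \tag{5}$$
Given (5), put $\widehat G=\mathbb E[G\mid\theta,g]$. Expanding $\mathbb E\big(u\cdot(G-\widehat G)-v\cdot F\big)^2\ge0$ gives
$$u^{\mathsf T}\,\mathbb E_gM_X(\sigma)\,u\ge2u^{\mathsf T}Bv-v^{\mathsf T}(B^2+\Gamma B)v .$$
The choice $v=(B+\Gamma I)^{-1}u$ proves the lemma.

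*Extrapolation weights.* For real polynomials $p$ of degree at most $d$, Bernstein's inequality gives $|p'(0)|\le2d\max_{|a|\le1/2}|p(a)|$. By finite-dimensional duality, there are finitely many $a_m\in[-\frac12,\frac12]$ and real $c_m$ with
$$\sum_m|c_m|\le2d,\qquad \sum_mc_ma_m=1,\qquad \sum_mc_ma_m^j=0\quad(2\le j\le d). \tag{6}$$
A node at zero may be discarded. The nodes depend only on $K$, so $|a_m|\ge e^{-L}$ for large $P$.

*Construction.* Define the estimation residual
$$e_l(\rho;x,z)=z-\mathbb E\big[G'\mid AX_l+\rho G'=Ax+\rho z\big].$$
Put
$$\rho_{lm}=\frac{a_m\sigma}{g_l},\qquad \chi_{lm}=\mathbf 1\{1\le\rho_{lm}\le e^L\},\qquad G_{lm}=a_mG+\sqrt{1-a_m^2}\,G_l .$$
Let $F=F_0+\sum_{l\in\mathcal G}F_l$, where
$$F_0=\sigma^{-2}RG-\sigma^{-1}Z',\qquad F_l=6\sum_mc_m\,\chi_{lm}\,e_l(\rho_{lm};X_l,G_{lm}).$$
The sign of $\rho_{lm}$ is uniform, and $\log|\rho_{lm}|$ is uniform on an interval of length $3L$ containing $[0,L]$. Hence, for integrable $\phi$,
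$$\mathbb E\big[\chi_{lm}\phi(\rho_{lm})\big]=\frac1{6L}\int_1^{e^L}\phi(\rho)\frac{d\rho}\rho. \tag{7}$$

*The first property in (5).* The vectors $F_0$ and $Z'+\sigma G$ are jointly Gaussian and uncorrelated, so $\mathbb E[F_0\mid\theta,g]=0$.

For a term of $F_l$, write $G=a_mG_{lm}+\sqrt{1-a_m^2}\,G^\perp$, with $G^\perp$ independent of $G_{lm}$. Then
$$g_lAX_l+\sigma G=g_l\big(AX_l+\rho_{lm}G_{lm}\big)+\sigma\sqrt{1-a_m^2}\,G^\perp .$$
So $\theta$ is a function of $AX_l+\rho_{lm}G_{lm}$, $G^\perp$, $Z'$, $g$ and the other inputs. Given these variables, the residual has mean zero.

*The other two properties.* Fix $v$ and put
$$\psi_l(z)=\frac1L\int_1^{e^L}\mathbb E_{X_l}\big[v\cdot e_l(\rho;X_l,z)\big]\frac{d\rho}\rho .$$
Under the standard Gaussian measure, $\psi_l$ has mean zero and linear part $(B_lv)\cdot z$. By Jensen's inequality, $\|\psi_l\|_2^2\le v^{\mathsf T}B_lv$.

Let $U_a\psi(z)=\mathbb E\psi(az+\sqrt{1-a^2}\,G')$. This operator multiplies the Hermite component of degree $j$ by $a^j$. By (7) and (6),
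$$\mathbb E[v\cdot F_l\mid G]=\sum_mc_mU_{a_m}\psi_l(G)=(B_lv)\cdot G+r_l(G),$$
where $r_l$ has only degrees above $d$ and $\|r_l\|_2\le d\,2^{-d}\|\psi_l\|_2$. Adding the contribution of $F_0$,
$$\mathbb E[v\cdot F\mid G]=(Bv)\cdot G+\sum_lr_l(G).$$
This proves the second property. Since $4^d\ge K$, the Cauchy–Schwarz inequality shows that this conditional mean has second moment at most $|Bv|^2+d^2v^{\mathsf T}Bv$.

Given $G$, the summands of $F$ are independent. By (6), (7) and Minkowski's inequality, $\mathbb E(v\cdot F_l)^2\le24d^2v^{\mathsf T}B_lv$. The conditional covariance of $F_0$ is $\sigma^{-2}R$. Therefore
$$\mathbb E\,\mathrm{Var}(v\cdot F\mid G)\le24d^2v^{\mathsf T}Bv .$$
Adding the two bounds proves the third property. ∎

#### Step 3: Contracting the entropy deficit

**Lemma B.3.** *Let $V$ be the sum of a finitely supported vector and an independent nondegenerate Gaussian vector. Let $X$ be independent of $V$, with finite second moment. Then*
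$$\Delta(V+X)\le\frac34\Delta(V)+n+2\int_0^1\sigma\operatorname{tr}\Big[J(V+\sigma G)\big(I-M_X(\sigma)\big)\Big]d\sigma .$$

*Proof.* Put $Y=V+X$ and $\Theta=X+G'$. Since $G$ is independent of $\Theta$,
$$\Delta(Y)=I(G;Y+G)\le I(G;Y+G\mid\Theta)=\Delta(V)+I(X;Y+G\mid\Theta)-I(X;Y\mid\Theta).$$
Moreover, $I(X;Y+G\mid\Theta)\le I(X;X+G\mid\Theta)\le h(G-G')-h(G)\le n$. Thus
$$\Delta(V+X)\le\Delta(V)+n-I(X;Y\mid\Theta). \tag{8}$$

Let $\theta_\sigma=X+\sigma G$ and $\widehat G=\mathbb E[G\mid\theta_\sigma]$. Apply the I-MMSE identity to the last two terms of
$$I(X;Y\mid\theta_\sigma)=I(X;Y)+I(X;\theta_\sigma\mid Y)-I(X;\theta_\sigma).$$
Because the left side is nonnegative for every $\sigma$, integration gives
$$I(X;Y\mid\Theta)\ge\int_0^1\gamma(\sigma)\frac{d\sigma}\sigma,\qquad \gamma(\sigma)=\mathbb E\big|\mathbb E[G\mid\theta_\sigma,Y]-\widehat G\big|^2. \tag{9}$$

Fix $\sigma$. Let $V_1=V+\sigma G''$ and $V_2=V_1-\sigma G$. Let $s_1,s_2$ be the gradients of their log densities, and let $J_1,J_2$ be their Fisher matrices. These scores have bounded derivatives, which justifies the integrations by parts below.

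Since $V_2=Y-\theta_\sigma+\sigma G''$, completing a square gives
$$\gamma(\sigma)\ge2\sigma\,\mathbb E\langle G-\widehat G,s_2(V_2)\rangle-\sigma^2\operatorname{tr}J_2. \tag{10}$$
Gaussian integration by parts gives $\mathbb E\langle G,s_2(V_2)\rangle=\sigma\operatorname{tr}J_2$.

For the term containing $\widehat G$, put $f(z)=\mathbb E\,s_2(V_1-\sigma z)$, so that $\mathbb Ef(G)=0$. The Jacobian of $s_2$ is symmetric. Integrating by parts in $V_1$ therefore gives
$$\partial_jf(z)=\sigma\,\mathbb E\big[s_1(V_1)\,s_{2,j}(V_1-\sigma z)\big].$$
The coordinates of $J_1^{-1/2}s_1(V_1)$ are orthonormal. By the Gaussian Poincaré inequality and Bessel's inequality,
$$\mathbb E|J_1^{-1/2}f(G)|^2\le\sum_j\mathbb E|J_1^{-1/2}\partial_jf(G)|^2\le\sigma^2\operatorname{tr}J_2 .$$

Put $\alpha=\operatorname{tr}[J_1(I-M_X(\sigma))]=\mathbb E|J_1^{1/2}\widehat G|^2$. As $V_1$ is independent of $(X,G)$,
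$$\mathbb E\langle\widehat G,s_2(V_2)\rangle=\mathbb E\langle\widehat G,f(G)\rangle\le\sigma\sqrt{\alpha\operatorname{tr}J_2}.$$
Substituting in (10),
$$\gamma(\sigma)\ge\sigma^2\Big(\operatorname{tr}J_2-2\sqrt{\alpha\operatorname{tr}J_2}\Big)\ge\sigma^2\Big(\tfrac12\operatorname{tr}J_2-2\alpha\Big).$$
Finally, $J_2=J(V+\sqrt2\sigma G)$, so de Bruijn's identity gives $\int_0^1\sigma\operatorname{tr}J_2\,d\sigma\ge\Delta(V)/2$. The lemma follows from (8) and (9). ∎

#### Step 4: Iterating over groups

Fix a destination $i$. Assign each $l\in S_i$ independently and uniformly to one of $T$ groups $\mathcal G_1,\dots,\mathcal G_T$. Write $AZ=Z_0+\dots+Z_T$, with independent Gaussian summands of covariance $Q/(T+1)$. Put
$$W_0=Z_0,\qquad W_t=W_{t-1}+X^{(t)},\qquad X^{(t)}=Z_t+\sum_{l\in\mathcal G_t}g_lAX_l .$$
Define
$$E_t=\frac kTQ+\sum_{l\in\mathcal G_t}B_l,$$
and let $\Pi_t$ be its spectral projection for eigenvalues below $k/(10T)$.

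By (4), $\mathbb EE_t=\frac1T\big(kI-\sum_{l\in H_i}B_l\big)$. This is at least $k/(4T)$ on a fixed subspace of codimension $b_i$. Apply (M1) to the compression $E_t'$ of $E_t$ to that subspace:
$$\mathbb E\operatorname{tr}e^{-E_t'}\le ne^{-(1-1/e)k/(4T)}\le ne^{-0.15k/T}.$$
So the expected number of eigenvalues of $E_t'$ below $k/(10T)$ is at most $ne^{-k/(20T)}\le n/K$. By interlacing,
$$\mathbb E\operatorname{rank}\Pi_t\le b_i+n/K. \tag{11}$$

For $e^{-L}\le\sigma\le(2k)^{-1/2}$, the matrix $B$ of Lemma B.2 for $X^{(t)}$ dominates $E_t$. Since $k/(10T)\ge15\Gamma$, that lemma gives
$$\mathbb E_g\big[I-M_{X^{(t)}}(\sigma)\big]\preceq\Gamma(E_t+\Gamma I)^{-1}\preceq\tfrac1{16}I+\Pi_t .$$

Condition on the partition and the earlier gains. Apply Lemma B.3 with $V=W_{t-1}$, and average over the gains of group $t$. The integral term, including its factor $2$, splits into three ranges.

- The range $e^{-L}\le\sigma\le(2k)^{-1/2}$ contributes at most $\frac18\Delta(W_{t-1})+2L\operatorname{rank}\Pi_t$.
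- The range $\sigma>(2k)^{-1/2}$ contributes at most $n\log(2k)$.
- The range $\sigma<e^{-L}$ contributes at most $2I(G;Z_0+e^{-L}G)=\log\det\big(I+(T+1)Q^{-1}/P\big)$, which is $O(n)$ by (4).

Together with (11), this gives
$$\mathbb E\Delta(W_t)\le\tfrac78\,\mathbb E\Delta(W_{t-1})+2L(b_i+n/K)+O(n).$$
By (4), $\Delta(W_0)=\frac12\log\det(I+(T+1)Q^{-1})\le nL+O(n)$. Since $(7/8)^T\le1/K$,
$$\mathbb E\Delta(W_T)\le L\big(16b_i+17n/K\big)+O(n). \tag{12}$$

#### Step 5: Bounding the rates

Let $j=w(i)$ and $Y=X_j+\sum_{l\in S_i}g_lX_l+Z$. Then $AY=AX_j+W_T$. By (3) with $U=G$, data processing, (4) and (12),
$$\mathbb E_gI(X_j;Y)\le L\big(\operatorname{tr}B_j+16b_i+17n/K\big)+O(n). \tag{13}$$

Some gains may have magnitude below $P^{-1/2}$. Raise those magnitudes to $P^{-1/2}$, so that (1) holds, and call the resulting output $Y'$. Deleting those interferers from $Y'$ cannot reduce the information about $X_j$. By (3), restoring them at their original strengths costs at most $Kn/2$, because their total variance is at most $Kn$. So (13) also holds for $Y'$.

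The distribution of the gains does not depend on the code. For a reliable sequence of codes, the error probability averaged over the gains therefore tends to zero by dominated convergence.

Apply Fano's inequality and (13), and note that $NR_j=nL\cdot R_j/\log P$. Average over destinations, use $\sum_j\operatorname{tr}B_j\le kn$, and let $N\to\infty$:
$$\frac1K\sum_j\frac{R_j}{\log P}\le\frac kK+16\nu(k)+\frac{17}K+O(1/L).$$
Letting $P\to\infty$ completes the proof. ∎

### B.2 Proof of Theorem 4.2

Take $k=k_0$ and $m=\lceil\log_2K\rceil$, so that $k\ge4m$. Let the $B_l$ satisfy (2). For $0\le t<m$, let $\Pi_{lt}$ be the spectral projection of $B_l$ for the interval $(2^{-t-1},2^{-t}]$. Put $P_{it}=\sum_{l\in H_i}\Pi_{lt}$. Then
$$\sum_l\Pi_{lt}\preceq2^{t+1}kI,\qquad \sum_{l\in H_i}B_l\preceq I+\sum_t2^{-t}P_{it}.$$

Let $b_{it}$ count the eigenvalues of $P_{it}$ above $\tau_t=2^tk/(2m)\ge2$. On a subspace of codimension at most $\sum_tb_{it}$, the quadratic form of $\sum_{l\in H_i}B_l$ is at most $1+k/2\le3k/4$. Hence $b_i\le\sum_tb_{it}$.

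A sum of projections has rank at most its trace. Summing over the nonzero eigenvalues $\mu$ of $P_{it}$,
$$\frac{b_{it}\tau_t^2}4\le\sum_\mu(\mu-1)^2\le\operatorname{tr}P_{it}^2-\operatorname{tr}P_{it}=\sum_{\substack{l,l'\in H_i\\ l\ne l'}}\operatorname{tr}(\Pi_{lt}\Pi_{l't}).$$
Each trace on the right is nonnegative, and each pair occurs for at most $\lambda$ destinations. Therefore
$$\frac{\tau_t^2}4\sum_ib_{it}\le\lambda\operatorname{tr}\Big(\sum_l\Pi_{lt}\Big)^2\le\lambda\,4^{t+1}k^2n .$$
So $\sum_ib_{it}\le64\lambda m^2n$, and $K\nu(k)\le64\lambda m^3$. Apply Theorem 4.1. ∎

### B.3 Proof of Theorem 4.3

Two given sources lie together in at most $2+\mathrm{Bin}(K-2,q^2)$ of the sets $H_i$. By the Chernoff and union bounds, one may take $\lambda=C(q^2K+\log K)$ except with probability $1/K$. Theorem 4.2 gives the first estimate.

For the second, let $\xi_{il}$ indicate that link $(i,l)$ is weak. On desired links, let $\xi_{il}$ be an additional independent Bernoulli$(q)$ variable. Put $\Xi=(\xi_{il}-q)_{i,l}$. The matrix Bernstein inequality [16] gives
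$$\|\Xi\|\le C\big(\sqrt{qK\log K}+\log K\big)$$
except with probability $1/K$.

For any family satisfying (2), put $F_i=\sum_l\Xi_{il}B_l$. Then
$$\sum_{l\in H_i}B_l\preceq(k/2+1)I+F_i .$$
So $F_i$ has at least $b_i$ eigenvalues above $k/8$. It follows that
$$\frac{k^2}{64}\sum_ib_i\le\sum_i\operatorname{tr}F_i^2\le\|\Xi\|^2\sum_l\operatorname{tr}B_l^2\le\|\Xi\|^2kn .$$
Hence $K\nu(k)\le64\|\Xi\|^2/k$. Apply Theorem 4.1 with $k=k_0+\|\Xi\|$. ∎

### B.4 Proof of Theorem 4.4

Generate the topology from independent uniform vectors $\varepsilon_i\in\{\pm1\}^K$. For $l\ne w(i)$, link $(i,l)$ is weak when $\varepsilon_{il}=1$.

Let $\phi(\varepsilon)$ be the vector of all multilinear monomials of degree at most $s$. It has length $r\le2K^s$, with $|\phi|^2=r$ and $\mathbb E\phi\phi^{\mathsf T}=I$. By (M2), except with probability $re^{-9D/r}\le1/K$, every real polynomial $p$ of degree at most $s$ satisfies
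$$\frac1D\sum_ip(\varepsilon_i)^2\le8\,\mathbb Ep(\varepsilon)^2. \tag{14}$$
This event depends only on the vectors $\varepsilon_i$, so it serves all block lengths at once.

For any family satisfying (2), put $F(\varepsilon)=\sum_l\varepsilon_lB_l$. Apply (14) to each entry of $F(\varepsilon)^s$. Then apply (M3), using $\sum_lB_l^2\preceq kI$:
$$\frac1D\sum_i\operatorname{tr}F(\varepsilon_i)^{2s}\le8(2sk)^sn .$$
Since $\sum_{l\in H_i}B_l\preceq(k/2+1)I+F(\varepsilon_i)/2$, the matrix $F(\varepsilon_i)$ has at least $b_i$ eigenvalues above $k/4$. Thus
$$\nu(k)\le8\,(32s/k)^s .$$
With $k=\max\{k_0,\,32sK^{1/(s+1)}\}$, this gives $K\nu(k)\le8K^{1/(s+1)}$. Apply Theorem 4.1. ∎
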